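\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:volume}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\vol}{\mathsf{Vol}}
\newcommand{\nbr}{\mathsf{nbr}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{\textsf{#1}}}

\title{The volume of the harmonic polytope by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Ardila and Escobar's formula for the volume of the harmonic polytope. We prove both of its forms, one in terms of trimmed generalized permutahedra and the other in terms of degrees of toric varieties. The argument uses no mixed volumes, no systems of polynomial equations, and no earlier results on edge polytopes. It also gives the Ehrhart polynomial of the harmonic polytope.
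\end{abstract}

\section{Introduction}

The \emph{harmonic polytope} $H_{n,n}$ is the Minkowski sum of a simplex and a product of two permutohedra. It first appeared in the construction of the conormal fan of a matroid by Ardila, Denham, and Huh \cite{ADH}. Ardila and Escobar \cite{AE} determined its faces and found the following formula for its volume. The notation is recalled in Section~\ref{sec:definitions}.

\begin{theorem}[{\cite[Theorem 1.1]{AE}}]\label{thm:volume}
For every $n\geq 1$,
\[
\vol(H_{n,n})
=\sum_{\Gamma}\frac{i(P_\Gamma^-)}{(v(\Gamma)-2)!}\prod_{v\in V(\Gamma)}\deg(v)^{\deg(v)-2}
=\sum_{\Gamma}\frac{\deg(X_\Gamma)}{(v(\Gamma)-2)!}\prod_{v\in V(\Gamma)}\deg(v)^{\deg(v)-2},
\]
where $\Gamma$ ranges over the connected bipartite multigraphs on edge set $[n]$.
\end{theorem}

The proof in \cite{AE}, which is the only earlier one we know, expands the volume into mixed volumes. The Bernstein--Khovanskii--Kushnirenko theorem turns each of them into the number of solutions of a polynomial system. After variables are eliminated, the same theorem turns that number into the volume of an edge polytope $R_\Gamma$. Two further theorems, quoted from Postnikov \cite[Theorem 12.2]{Postnikov} and Sturmfels \cite[Theorem 4.16]{Sturmfels}, then bring in $i(P_\Gamma^-)$ and $\deg(X_\Gamma)$.

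We use none of these results. Instead we count the lattice points of $tH_{n,n}$, in two steps. First, a permutohedron is a sum of segments, and adding a segment to a polytope adds the same number of lattice points on each parallel lattice line that meets it. This reduces the count to the polytopes $tR_\Gamma$. Second, each lattice point of $tR_\Gamma$ has a normal form supported on a forest of $\Gamma$, and the spanning trees that occur are in bijection with the lattice points of $P_\Gamma^-$. Apart from the definitions of volume and degree, the only result we quote is Cayley's formula: there are $m^{m-2}$ trees on $m$ labeled vertices. The exact count that we obtain also answers the first half of a question in \cite[Section 6]{AE}, which asks for the Ehrhart polynomial and the $h^*$-polynomial of $H_{n,n}$.

Several ingredients have precedents. The passage from pairs of forests to $\Gamma$ and $R_\Gamma$, and the use of Cayley's formula, come from \cite{AE}. Lemma~\ref{lem:segments} adapts the classical segment-by-segment decomposition of a zonotope \cite{Shephard}; when $K$ is a lattice point it is the graphical case of Stanley's formula \cite[Theorem 2.2]{Stanley}. Lemma~\ref{lem:normalform} describes a regular triangulation of $R_\Gamma$ by familiar arguments; compare \cite[Chapter 8]{Sturmfels}, \cite[Lemma 12.6]{Postnikov}, and \cite[Lemma 3.3]{KP}. Lemma~\ref{lem:trees} is Postnikov's bijection \cite[Theorem 12.9]{Postnikov} for that triangulation. We give it a short direct proof, using points that are, up to scaling, the \emph{markers} of K\'alm\'an and T\'othm\'er\'esz \cite[Section 3]{KT}; they trace the idea to \cite[Lemma 14.9]{Postnikov}.

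\section{The harmonic polytope and bipartite graphs}\label{sec:definitions}

Throughout, $t$ is a positive integer and $i(K)$ is the number of lattice points of a polytope $K$. Let $\e_1,\dots,\e_n,\f_1,\dots,\f_n$ be the standard basis of $\R^n\times\R^n$. The \emph{permutohedron} $\Pi_n\subset\R^n$ is the convex hull of the permutations of $(1,\dots,n)$, and
\[
H_{n,n}:=D_n+(\Pi_n\times\Pi_n),\qquad\text{where}\qquad D_n:=\conv\{\e_k+\f_k : k\in[n]\}.
\]

\heading{The volume.}
The lattice polytope $H_{n,n}$ spans an affine space of dimension $2n-2$, on which both coordinate sums are constant. As in \cite{AE}, we scale volume so that a fundamental parallelotope of the lattice in this space has volume $1$. Computing the volume by Riemann sums gives
\begin{equation}\label{eq:limit}
\vol(H_{n,n})=\lim_{t\to\infty}\frac{i(tH_{n,n})}{t^{2n-2}}.
\end{equation}

\heading{The graphs and their polytopes.}
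A \emph{bipartite multigraph on edge set $[n]$} is an ordered pair $\Gamma=(\I,\J)$ of set partitions of $[n]$. Its \emph{left vertices} are the blocks of $\I$, its \emph{right vertices} are the blocks of $\J$, and edge $k$ joins the blocks $I(k)\in\I$ and $J(k)\in\J$ that contain $k$. So the degree of a vertex is its size as a block. We write $V(\Gamma)=\I\sqcup\J$ and $v(\Gamma)=|V(\Gamma)|$, and we let $\nbr(I)$ be the set of neighbors of $I$.

Let $\e_I$ and $\f_J$ denote the standard basis vectors of $\R^\I$ and $\R^\J$, and put $\Delta_S:=\conv\{\f_J : J\in S\}$ for $S\subseteq\J$. The \emph{edge polytope}, the \emph{generalized permutahedron}, and the \emph{trimmed generalized permutahedron} of $\Gamma$ are
\[
R_\Gamma:=\conv\{\e_{I(k)}+\f_{J(k)} : k\in[n]\},\qquad
P_\Gamma:=\sum_{I\in\I}\Delta_{\nbr(I)},\qquad
P_\Gamma^-:=\{x\in\R^\J : x+\Delta_\J\subseteq P_\Gamma\}.
\]

\heading{The toric variety.}
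The \emph{toric ideal} $I_\Gamma$ is the kernel of the homomorphism
\[
\C[z_1,\dots,z_n]\longrightarrow\C[y_v : v\in V(\Gamma)],\qquad z_k\longmapsto y_{I(k)}\,y_{J(k)}.
\]
It is a homogeneous prime ideal, and $X_\Gamma\subseteq\mathbb{P}^{n-1}$ is its variety. By definition, if the Hilbert polynomial of $\C[z_1,\dots,z_n]/I_\Gamma$ has leading term $c\,t^d$, then $\deg(X_\Gamma)=d!\,c$.

\section{The volume of $H_{n,n}$}

\subsection{Adding one segment at a time}

Let $G$ be a multigraph on a vertex set $V$, with loops allowed. Its \emph{zonotope} is the Minkowski sum
\[
Z_G:=\sum_{uv\in E(G)}\conv\{\e_u,\e_v\}\subset\R^V.
\]
A \emph{forest} of $G$ is a set $F$ of edges containing no cycle. Let $V/F$ be the set of connected components of the graph $(V,F)$. Let $\pi_F:\R^V\to\R^{V/F}$ be the linear map that adds up the coordinates in each component.

\begin{lemma}\label{lem:segments}
For any polytope $K\subset\R^V$,
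\[
i(K+tZ_G)=\sum_{F\text{ forest of }G}t^{|F|}\,i(\pi_FK).
\]
\end{lemma}

\begin{proof}
We use induction on the number of edges; with no edges both sides are $i(K)$. Choose an edge $\varepsilon=uv$ and put $L:=K+tZ_{G\setminus\varepsilon}$. Then $K+tZ_G$ is a lattice translate of
\[
L':=L+\conv\{0,\;t(\e_v-\e_u)\}.
\]
If $\varepsilon$ is a loop, then $L'=L$ and no forest contains $\varepsilon$, so we are done by induction.

Otherwise, group the lattice points of $\R^V$ by their image under $\pi_\varepsilon$. The fiber of $\pi_\varepsilon$ over a lattice point is a line $\{a+s(\e_v-\e_u) : s\in\R\}$ with $a\in\Z^V$, and its lattice points are given by $s\in\Z$. If this line misses $L$, then it misses $L'$. If it meets $L$ in the interval $\alpha\le s\le\beta$, then it meets $L'$ in the interval $\alpha\le s\le\beta+t$, which contains exactly $t$ more integers. Therefore
\[
i(L')=i(L)+t\cdot i(\pi_\varepsilon L).
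\]
Now $\pi_\varepsilon L=\pi_\varepsilon K+tZ_{G/\varepsilon}$, and the forests of $G/\varepsilon$ are the sets $F\setminus\varepsilon$ where $F$ is a forest of $G$ containing $\varepsilon$. By induction, the first term on the right is the sum over the forests of $G$ avoiding $\varepsilon$, and the second is the sum over those containing it.
\end{proof}

\begin{proposition}\label{prop:ehrhart}
We have
\[
i(tH_{n,n})=\sum_\Gamma t^{\,2n-v(\Gamma)}\;i(tR_\Gamma)\prod_{v\in V(\Gamma)}\deg(v)^{\deg(v)-2},
\]
where $\Gamma$ ranges over all bipartite multigraphs on edge set $[n]$, connected or not.
\end{proposition}

\begin{proof}
Let $K_n$ be the complete graph. Then $\Pi_n=(1,\dots,1)+Z_{K_n}$, because a linear functional with distinct coefficients $c_1,\dots,c_n$ is maximized on both polytopes at the point with $k$th coordinate $1+|\{j : c_j<c_k\}|$. Hence $H_{n,n}$ is a lattice translate of $D_n+Z_G$, where $G$ is the disjoint union of two copies of $K_n$.

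Apply Lemma~\ref{lem:segments} with $K=tD_n$. The components of a forest $F$ of $G$ form a pair of set partitions $\Gamma=(\I,\J)$ of $[n]$. We have $|F|=2n-v(\Gamma)$, and $\pi_FD_n=R_\Gamma$ since $\pi_F(\e_k+\f_k)=\e_{I(k)}+\f_{J(k)}$. A forest giving rise to $\Gamma$ consists of one tree on each block, so there are $\prod_v\deg(v)^{\deg(v)-2}$ of them by Cayley's formula.
\end{proof}

\subsection{Edge polytopes, trimmed generalized permutahedra, and toric ideals}

Fix $\Gamma$, with $p$ left vertices and $q$ right vertices. A \emph{weighting} of its edges is a vector $w\in\R_{\ge0}^n$, and its \emph{support} is the set of edges of positive weight. The vector
\[
\partial w:=\sum_{k=1}^n w_k\,(\e_{I(k)}+\f_{J(k)})\in\R^\I\times\R^\J
\]
records the total weight at each vertex. Write $\one=(1,\dots,1)\in\R^\I$. The definitions of $R_\Gamma$ and $P_\Gamma$ say that
\[
tR_\Gamma=\{\partial w : w\text{ is a weighting of total weight }t\},\qquad
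P_\Gamma=\{x : (\one,x)=\partial w\text{ for some weighting }w\}.
\]

Each cycle of $\Gamma$, including a pair of parallel edges, splits into two \emph{halves} by taking alternate edges. The half containing the edge with the largest label is the \emph{leading half}. Call a set of edges \emph{standard} if it does not contain the leading half of any cycle, and call a weighting \emph{standard} if its support is. Clearly every standard set is a forest.

\begin{lemma}\label{lem:normalform}
Suppose $a=\partial w$ for some weighting $w$. Then exactly one such $w$ is standard, and it is integral if $a$ is integral.
\end{lemma}

\begin{proof}
The weightings $w$ with $\partial w=a$ form a compact set. Choose one that minimizes $\sum_k2^kw_k$. If its support contained the leading half of a cycle, we could subtract a small $\delta>0$ on that half and add $\delta$ on the other half. This would preserve $\partial w$ and decrease $\sum_k2^kw_k$. So $w$ is standard.

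Suppose that $w'\ne w$ is also standard and $\partial w'=a$. Direct the edges with $w_k>w'_k$ from left to right, and those with $w_k<w'_k$ from right to left. Since $\partial w=\partial w'$, any vertex with an incoming edge has an outgoing edge, so there is a directed cycle. One of its halves lies in the support of $w$ and the other in the support of $w'$. This is impossible, as one of them is leading.

Finally, the edges with $w_k\notin\Z$ form a forest. If it is nonempty, then it has a leaf, and the coordinate of $a$ at that leaf is not an integer.
\end{proof}

For a spanning tree $T$ of $\Gamma$, define $x_T\in\Z^\J$ by $(x_T)_J:=\deg_T(J)-1$.

\begin{lemma}\label{lem:trees}
The map $T\mapsto x_T$ is a bijection from the standard spanning trees of $\Gamma$ to the lattice points of $P_\Gamma^-$.
\end{lemma}

\begin{proof}
Let $b=(1/q,\dots,1/q)$ be the barycenter of $\Delta_\J$, and let $T$ be a standard spanning tree. Root $T$ at a right vertex $J$. Let $w^J$ be the weighting that is $1$ on the edge from each left vertex to its parent, and $0$ elsewhere. The total weight at a right vertex is its number of children, so
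\[
\partial w^J=(\one,\;x_T+\f_J).
\]
Thus $x_T+\f_J\in P_\Gamma$ for every $J$, and $x_T\in P_\Gamma^-$ by convexity.

The average $w$ of the $q$ weightings $w^J$ satisfies $\partial w=(\one,x_T+b)$. Its support is exactly $T$, because an edge of $T$ has weight $1$ when its right endpoint is the root. By the uniqueness in Lemma~\ref{lem:normalform}, $x_T$ determines $w$, and hence $T$. So the map is injective.

Now let $x$ be any lattice point of $P_\Gamma^-$. Then $x+b\in P_\Gamma$, so $(\one,x+b)=\partial w$ for a standard weighting $w$. Let the forest $T$ be its support. Each edge has weight at most $1$, since its left endpoint has total weight $1$. Hence $x_J+1/q\le\deg_T(J)$, and as $x_J$ is an integer,
\begin{equation}\label{eq:degrees}
x_J\le\deg_T(J)-1\qquad\text{for all }J\in\J.
\end{equation}
The coordinates of $x+b$ add up to $p$, so summing \eqref{eq:degrees} gives $p-1\le|T|-q$. But a forest on $p+q$ vertices has at most $p+q-1$ edges, with equality only if it is a spanning tree. Therefore $T$ is a standard spanning tree, equality holds throughout \eqref{eq:degrees}, and $x=x_T$.
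\end{proof}

\begin{proposition}\label{prop:edge}
The function $i(tR_\Gamma)$ is a polynomial in $t$ of degree at most $v(\Gamma)-2$, and its coefficient of $t^{v(\Gamma)-2}$ is $i(P_\Gamma^-)/(v(\Gamma)-2)!$. Moreover, $i(P_\Gamma^-)=0$ if $\Gamma$ is disconnected, and $i(P_\Gamma^-)=\deg(X_\Gamma)$ if $\Gamma$ is connected.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:normalform}, $\partial$ is a bijection from the standard integral weightings of total weight $t$ to the lattice points of $tR_\Gamma$. Those with support $F$ are the compositions of $t$ into $|F|$ positive parts, so
\begin{equation}\label{eq:count}
i(tR_\Gamma)=\sum_{F\ne\emptyset\text{ standard}}\binom{t-1}{|F|-1}.
\end{equation}
Here $|F|-1\le v(\Gamma)-2$, with equality exactly when $F$ is a spanning tree. Lemma~\ref{lem:trees} now gives the first statement. It also shows that $i(P_\Gamma^-)=0$ if $\Gamma$ is disconnected.

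Suppose $\Gamma$ is connected. A spanning tree with the least sum of labels cannot contain the largest edge of a cycle, since that edge could be exchanged for a smaller one of the cycle. Such a tree is standard, so \eqref{eq:count} has degree exactly $v(\Gamma)-2$. The degree $t$ part of $\C[z_1,\dots,z_n]/I_\Gamma$ is isomorphic to the span of the monomials $y^{\partial w}$, where $w$ is an integral weighting of total weight $t$. By Lemma~\ref{lem:normalform}, their exponent vectors are precisely the lattice points of $tR_\Gamma$. So \eqref{eq:count} is the Hilbert polynomial of $X_\Gamma$, and $\deg(X_\Gamma)=i(P_\Gamma^-)$.
\end{proof}

\subsection{An illustrative example}

Take $\I=\{12,34,56\}$ and $\J=\{1456,23\}$, the running example of \cite[Section 4]{AE}. The cycles of $\Gamma$ are $1234$ and $56$, with leading halves $24$ and $6$. The standard spanning trees are $1235$ and $1345$, and their vectors $x_T$ are $(1,1)$ and $(2,0)$. Since $P_\Gamma$ is the segment from $(3,0)$ to $(1,2)$, these are indeed the two lattice points of $P_\Gamma^-$. Formula \eqref{eq:count} reads
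\[
i(tR_\Gamma)=5+9\binom{t-1}{1}+7\binom{t-1}{2}+2\binom{t-1}{3},
\]
so $X_\Gamma$ is a threefold of degree $2$.

\subsection{The volume}

It remains to take leading coefficients.

\begin{maintheorem}
With $\Gamma$ ranging over the connected bipartite multigraphs on edge set $[n]$,
\[
\vol(H_{n,n})
=\sum_{\Gamma}\frac{i(P_\Gamma^-)}{(v(\Gamma)-2)!}\prod_{v\in V(\Gamma)}\deg(v)^{\deg(v)-2}
=\sum_{\Gamma}\frac{\deg(X_\Gamma)}{(v(\Gamma)-2)!}\prod_{v\in V(\Gamma)}\deg(v)^{\deg(v)-2}.
\]
\end{maintheorem}

\begin{proof}
By \eqref{eq:limit} and Proposition~\ref{prop:ehrhart},
\[
\vol(H_{n,n})=\sum_{\text{all }\Gamma}\left(\lim_{t\to\infty}\frac{i(tR_\Gamma)}{t^{v(\Gamma)-2}}\right)\prod_{v\in V(\Gamma)}\deg(v)^{\deg(v)-2}.
\]
By Proposition~\ref{prop:edge}, the limit is $0$ if $\Gamma$ is disconnected. If $\Gamma$ is connected, it equals both $i(P_\Gamma^-)/(v(\Gamma)-2)!$ and $\deg(X_\Gamma)/(v(\Gamma)-2)!$.
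\end{proof}

Substituting \eqref{eq:count} into Proposition~\ref{prop:ehrhart} gives the whole Ehrhart polynomial of $H_{n,n}$. For instance,
\begin{align*}
i(tH_{2,2})&=t^2+(2t+1)(t+1)=3t^2+3t+1,\\
i(tH_{3,3})&=9t^4+(18t^3+3t^2)(t+1)+(12t^2+6t+1)\binom{t+2}{2}\\
&=33t^4+42t^3+\tfrac{49}{2}t^2+\tfrac{15}{2}t+1.
\end{align*}
The leading coefficients $3$ and $33$ agree with the volumes computed in \cite{AE}.

\section{Future directions}

\begin{enumerate}
\item For connected $\Gamma$, the $h^*$-polynomial of $R_\Gamma$ is the interior polynomial of $\Gamma$ \cite{KP}. Can this be combined with Proposition~\ref{prop:ehrhart} to interpret the $h^*$-polynomial of $H_{n,n}$ combinatorially?
\item Does the Ehrhart polynomial of $H_{n,n}$ have positive coefficients for every $n$?
\end{enumerate}

\end{document}
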